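\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Explicit neighborhoods of rational curves without foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Foliation, Rational Curves, Monomial Maps}

\begin{abstract}
Falla Luza and Loray showed that a smooth rational curve can be embedded in a complex surface, with any positive self-intersection, so that there is no formal singular foliation along the curve, and hence no non constant meromorphic function near it. We give a short and elementary proof by means of an explicit example. The obstruction comes from a pair of $2\times2$ integer matrices.
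\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth rational curve $C$ in a complex surface $S$, and the germ $(S,C)$ of the surface along the curve. If $C\cdot C\le0$, this germ is that of the zero section in the normal bundle \cite{Grauert,Savelev}, so it has plenty of functions. If $C\cdot C>0$, such germs depend on infinitely many parameters \cite{Mishustin}, and their fields of meromorphic functions have transcendence degree at most two \cite{Andreotti}. This note gives a new proof of the following result of Falla Luza and Loray \cite{FL}.

\begin{THM}\label{T:functions}
Every integer $d>0$ is the self-intersection of a smooth rational curve $C$ in a complex surface $S$ such that the only meromorphic functions on the germ $(S,C)$ are the constants.
\end{THM}

If a non constant meromorphic function is locally written $g/h$, the $1$-forms $h\,dg-g\,dh$ define a singular foliation. So it suffices to prove the stronger statement, also due to \cite{FL}:

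\begin{THM}\label{T:foliations}
Every integer $d>0$ is the self-intersection of a smooth rational curve $C$ in a complex surface $S$ such that the germ $(S,C)$ carries no singular foliation, either holomorphic or formal.
\end{THM}

The original proof patches two copies of $\Pp^1\times(\CC,0)$ by a local diffeomorphism. Foliations of given degree and multiplicity are excluded by rank estimates in jet spaces, and the diffeomorphism is the limit of infinitely many perturbations. A shorter construction was found by Falla Luza, Loray and Pereira \cite{FLP}, who take a local leaf space of a foliation by curves on a projective space. It rests on the extension theorem of Hironaka and Matsumura \cite{HM}, and on the theorem that a very general foliation by curves of degree at least two is tangent to no other foliation. Falla Luza, Loray and Sad \cite{FLS} rule out meromorphic functions with an exponential gluing map. Recently, Falla Luza and Rosas \cite{FR} have prescribed the number of holomorphic foliations, using gluing maps with wild boundary behaviour. These three papers also deal with other curves, or with higher dimensions, which we do not consider.

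We keep from \cite{FL} the idea of comparing two copies of $\Pp^1\times(\CC,0)$, but we patch them by an explicit algebraic map. It is defined, near $(s,t)=(-1,-1)$, by the two double covers
$$(s,t)\mapsto\Big(s+\frac{t^3}{s},\ t\Big)\qquad\text{and}\qquad(s,t)\mapsto\Big(t+\frac{s^3}{t},\ s\Big).$$
A foliation on the resulting surface is rational in $s$ because of the first copy, and rational in $t$ because of the second. It is therefore an algebraic foliation of $(\CC^*)^2$, preserved by both deck involutions. These involutions are monomial maps, and a look at the points of finite order shows that they have no common invariant foliation. Formal foliations are treated directly, and the only theorem we need is Weierstrass preparation.

It is also shown in \cite{FL} that gluing maps without foliations are dense. This is not needed for Theorems \ref{T:functions} and \ref{T:foliations}, but we add a short independent proof at the end.

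\section{Neighborhoods defined by two coordinate systems}

\subsection{The surfaces}
Let $(x_1,y_1)$ and $(x_2,y_2)$ be two systems of local coordinates centered at a point $o$ of a complex surface, such that $dy_1\wedge dy_2\ne0$ at $o$. Fix $d>0$, and set $k_1=d$ and $k_2=1$.

Let $B$ be the blow-up at $o$ of a small neighborhood of $o$, with exceptional curve $C$. The map $z_i=y_i/x_i:B\to\Pp^1$ is holomorphic and restricts to an isomorphism on $C$. Let $p_i\in C$ be the point where it vanishes. Then $p_1\neq p_2$, and $(z_i,x_i)$ are coordinates at $p_i$ in which $C=\{x_i=0\}$. Choose a small disc $\Delta=\{|z|<r\}$ and shrink $B$ around $C$, so that the sets $\{|z_1|\le r\}$ and $\{|z_2|\le r\}$ are disjoint.

We define $S_d$ by removing from $B$ the two curves $\{z_i=0\}$, and attaching two copies of $\Delta\times\CC$ through the open embeddings
\begin{equation}\label{E:gluing}
(z_i,\ z_i^{k_i}x_i)\ :\ \{0<|z_i|<r\}\longrightarrow\Delta\times\CC,\qquad i=1,2.
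\end{equation}
This is a coordinate version of the gluing and contraction of $(-1)$-curves used in \cite{FL,FLS}. The surface $S_d$ is Hausdorff: the functions $\min(|z_i|,r)$ extend continuously to it, and they separate any two points that do not lie in the same one of the three pieces.

Formula \eqref{E:gluing} still makes sense for $z_i=0$, so we get a holomorphic map $\rho:B\to S_d$. It sends $C$ isomorphically onto a smooth curve, again denoted by $C$. The induced map between the two normal bundles vanishes to order $k_i$ at $p_i$ and nowhere else. Hence, in $S_d$,
$$C\cdot C=-1+k_1+k_2=d.$$

\subsection{Formal foliations}
In local coordinates $(z,w)$ with $C=\{w=0\}$, a \emph{formal function} on an open set $U\subset C$ is a series $\sum_{n\ge0}f_n(z)w^n$ with all $f_n$ holomorphic on $U$. A \emph{formal foliation} along $C$ is given by non zero $1$-forms with such coefficients, on connected open sets covering $C$, any two of which satisfy $\omega\wedge\omega'=0$ where both are defined. A singular holomorphic foliation near $C$ is a particular case.

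The next lemma is the formal counterpart of \cite[Lemma 2.1]{FL}.

\begin{lemma}\label{L:product}
A formal foliation along $\Pp^1\times\{0\}\subset\Pp^1_z\times\CC_y$ is defined by a non zero form $P\,dz+Q\,dy$ with $P,Q\in\CC[[y]][z]$.
\end{lemma}

\begin{proof}
Unless it is $dy=0$, the foliation reads $dz=f\,dy$, where $f$ is a quotient $g/h$ of formal functions near each point of $\Pp^1$. We must show that $f\in\CC((y))(z)$. After multiplying $f$ by a power of $y$, we may assume that the local denominators satisfy $h(z,0)\not\equiv0$. Then $f$ is a formal function outside a finite set $\Sigma\subset\Pp^1$. A M\"obius change of $z$ does not alter the field $\CC((y))(z)$, so we may assume $\infty\notin\Sigma$.

At each $a\in\Sigma$, Weierstrass preparation in $\CC[[z-a,y]]$ writes $h$ as a unit times an element of $\CC[[y]][z]$. Let $W$ be the product of these elements, and write $Wf=\sum c_n(z)y^n$. The $c_n$ are meromorphic on $\Pp^1$, with no pole in $\CC$ and a pole of order at most $\deg_zW$ at infinity. Thus $Wf\in\CC[[y]][z]$.
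\end{proof}

\begin{prop}\label{P:reduction}
If $(S_d,C)$ carries a formal foliation, then there are non zero formal $1$-forms $\omega_1,\omega_2$ at $o$ such that
\begin{equation}\label{E:main}
\omega_i=P_i\,dx_i+Q_i\,dy_i,\qquad P_i,Q_i\in\CC[[y_i]][x_i],\qquad\omega_1\wedge\omega_2=0.
\end{equation}
\end{prop}

\begin{proof}
The map $\pi_i=(z_i,y_i):B\to\Pp^1\times\CC$ identifies $C$ with $\Pp^1\times\{0\}$. Near $C$ we can factor $\rho=\rho_i\circ\pi_i$, with $\rho_i$ holomorphic near $\Pp^1\times\{0\}$. Indeed, $\pi_i$ is invertible where $z_i\neq0$, since $(1/z_i,y_i)$ is a standard chart of the blow-up; and near $z=0$ we take $\rho_i(z,y)=(z,z^{k_i-1}y)$, by \eqref{E:gluing}.

Let $\FF$ be a formal foliation on $(S_d,C)$. Apply Lemma \ref{L:product} to $\rho_i^*\FF$, substitute $(z,y)=(y_i/x_i,y_i)$ and multiply by a power of $x_i$. We obtain a non zero form $\omega_i$ of the required shape, whose lift to $B$ defines $\pi_i^*\rho_i^*\FF=\rho^*\FF$. So the lift of $\omega_1\wedge\omega_2$ to $B$ vanishes. Since the substitution $F(x,y)\mapsto F(x,zx)$ is injective on power series, $\omega_1\wedge\omega_2=0$.
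\end{proof}

\section{Obstruction from two involutions}

On the torus $T=(\CC^*)^2$, with coordinates $(s,t)$, take $o=(-1,-1)$ and
\begin{equation}\label{E:example}
(x_1,y_1)=\Big(s+\frac{t^3}{s},\ t+1\Big),\qquad(x_2,y_2)=\Big(t+\frac{s^3}{t},\ s+1\Big).
\end{equation}
These functions vanish at $o$, where $\partial_sx_1=\partial_tx_2=2$ and $dy_1\wedge dy_2\ne0$. They are thus coordinate systems as in the previous section. Note that $x_i$ and $y_i$ are invariant under the involution $\sigma_i$ of $T$, where
$$\sigma_1(s,t)=(t^3/s,\ t),\qquad\sigma_2(s,t)=(s,\ s^3/t).$$

\begin{prop}\label{P:example}
For the coordinates \eqref{E:example}, no pair of non zero forms satisfies \eqref{E:main}.
\end{prop}

This follows at once from the next two lemmas. By an \emph{algebraic foliation} of $T$ we mean the field of kernels of a non zero rational $1$-form. The first lemma is a variant of the classical fact that a separately rational function is rational.

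\begin{lemma}\label{L:rational}
Such a pair would give an algebraic foliation of $T$ invariant under $\sigma_1$ and $\sigma_2$.
\end{lemma}

\begin{proof}
As polynomials in $x_1$, $P_1$ and $Q_1$ have finitely many coefficients. Choose among them a basis $(f_a)$ of their span over $\CC(y_1)$. Choose $(g_b)$ in the same way for $P_2,Q_2$ over $\CC(y_2)$. Then
$$\omega_1=\sum_af_a(y_1)\,\alpha_a,\qquad\omega_2=\sum_bg_b(y_2)\,\beta_b,$$
where the $\alpha_a$ are rational $1$-forms in $(x_1,y_1)$ and the $\beta_b$ are rational $1$-forms in $(x_2,y_2)$. All these forms are rational on $T$, and $\sigma_1^*\alpha_a=\alpha_a$, $\sigma_2^*\beta_b=\beta_b$.

Write $\alpha_a\wedge\beta_b=r_{ab}\,dy_1\wedge dy_2$ with $r_{ab}\in\CC(s,t)=\CC(y_1,y_2)$. By \eqref{E:main},
$$\sum_{a,b}r_{ab}(y_1,y_2)\,f_a(y_1)\,g_b(y_2)=0.$$
Once denominators are cleared, this is a $\CC$-linear relation among the products $y_1^mf_a(y_1)\cdot y_2^ng_b(y_2)$. The families $(y_1^mf_a)_{m,a}$ and $(y_2^ng_b)_{n,b}$ are each linearly independent over $\CC$, and they involve different variables, so the products are linearly independent too. Hence every $r_{ab}$ is zero. A non zero $\alpha_a$ and a non zero $\beta_b$ therefore define the same foliation, which is invariant under both involutions.
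\end{proof}

The two linear foliations preserved by a hyperbolic monomial map are well known (see Cantat and Favre \cite{CF}). We check that there are no others for $\sigma_1\sigma_2$, and that neither of them survives the involutions.

\begin{lemma}\label{L:torus}
No algebraic foliation of $T$ is invariant under both $\sigma_1$ and $\sigma_2$.
\end{lemma}

\begin{proof}
In the frame $(s\partial_s,t\partial_t)$, the differentials of $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$ are the constant matrices
$$M_1=\begin{pmatrix}-1&3\\0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0\\3&-1\end{pmatrix},\qquad
M=M_1M_2=\begin{pmatrix}8&-3\\3&-1\end{pmatrix}.$$
The tangent direction of an invariant foliation is then a rational map $\ell:T\dashrightarrow\Pp(\CC^2)$ with $\ell\circ\sigma_i=M_i\circ\ell$.

Let $q$ be a point of finite order in the group $T$, at which $\ell$ is defined. The group automorphism $\sigma_1\sigma_2$ permutes the finitely many points of that order, so $(\sigma_1\sigma_2)^n(q)=q$ for some $n>0$. Hence $\ell(q)$ is an eigenline of $M^n$. The eigenvalues $(7\pm3\sqrt5)/2$ of $M$ are positive and distinct, so $\ell(q)$ is one of the two eigenlines of $M$.

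Points of finite order are Zariski dense in $T$. It follows that $\ell$ is constant, and its value is a common eigenline of $M_1$ and $M_2$. But the eigenlines of $M_1$ are spanned by $(1,0)$ and $(3,2)$, and those of $M_2$ by $(0,1)$ and $(2,3)$.
\end{proof}

\section{Proof of Theorem \ref{T:foliations}}

Given $d>0$, build $(S_d,C)$ from the coordinates \eqref{E:example}. The curve $C$ is smooth and rational, with $C\cdot C=d$. By Propositions \ref{P:reduction} and \ref{P:example}, there is no formal foliation along $C$, and in particular no singular holomorphic foliation on any neighborhood of $C$. This proves Theorem \ref{T:foliations}, and with it Theorem \ref{T:functions}. \qed

\subsection*{A complement on generic gluings}
Let $\Phi=(\phi,\psi)$ be a germ of biholomorphism of $(\CC^2,0)$ tangent to the identity. The surface $V_\Phi$ of \cite{FL} is obtained by attaching $(\CC,0)\times\Pp^1$ to $\Pp^1\times(\CC,0)$ through $\Phi$. A formal foliation on it is, by definition, a pair of non zero forms satisfying \eqref{E:main} for
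$$(x_1,y_1)=\Phi(x,y),\qquad(x_2,y_2)=(y,x).$$

\begin{thm}\label{T:generic}
If all but finitely many Taylor coefficients of $\phi$ and $\psi$, taken together, are algebraically independent over $\QQ$, then $V_\Phi$ has no formal foliation.
\end{thm}

Any $\Phi$ can be brought to this form while keeping a prescribed finite jet and moving each coefficient by at most a given $\epsilon>0$: choose the new coefficients one at a time, avoiding a countable set at each step. So we recover the density statement \cite[Theorem 4.1]{FL}. The proof makes the same comparison between $N$ and $N^2$ parameters as \cite{FL}, but measures them by transcendence degree. A related use of transcendental coefficients appears in \cite{Ramirez}.

\begin{proof}
Suppose \eqref{E:main} holds with $\omega_1,\omega_2\neq0$. Of the shape of the $P_i,Q_i$ we only use that they have $O(N)$ non zero coefficients of degree $\le N$. So we may exchange the roles of $\phi$ and $\psi$, and assume $P_1\ne0$. For $f$ in the maximal ideal $\mm$ of $\CC[[x,y]]$, set
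$$E(f)\,dx\wedge dy=xy\,\big(P_1(f,\psi)\,df+Q_1(f,\psi)\,d\psi\big)\wedge\omega_2.$$
Since $E(\phi)=0$, Taylor's formula gives fixed series $a,b,c\in\CC[[x,y]]$ such that
$$E(\phi-h)\equiv a\,h+b\,x\partial_xh+c\,y\partial_yh\pmod{\mm^{2n}}\qquad\text{for all }h\in\mm^n,\ n\ge1.$$
Here $(b,c)\ne(0,0)$, because $P_1(\phi,\psi)\,\omega_2\ne0$. Order monomials by degree, then lexicographically. Let $\mu$ be the first monomial occurring in $a$, $b$ or $c$. Let $\delta$ be its degree, and $(a_0,b_0,c_0)\ne(0,0,0)$ its coefficients in these three series.

Write $\phi=\sum\phi_{jk}x^jy^k$. For $j+k>\delta$, let $f$ be the sum of the terms of $\phi$ preceding $x^jy^k$. Taking $h=\phi-f$, we see that the coefficient of $\mu x^jy^k$ in $E(f)$ is
$$(a_0+b_0j+c_0k)\,\phi_{jk}.$$
It is also an integer polynomial in the coefficients of $f$ and $\psi$, and those of degree $\le j+k+\delta$ of the $P_i,Q_i$.

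Let $K$ be the field generated by the coefficients of $\psi$. By induction, all $\phi_{jk}$ with $j+k\le N$ lie in the field generated over $K$ by:
\begin{itemize}
\item $a_0,b_0,c_0$ and the coefficients of degree $\le N+\delta$ of the $P_i,Q_i$;
\item those $\phi_{jk}$, $j+k\le N$, for which $j+k\le\delta$ or $a_0+b_0j+c_0k=0$.
\end{itemize}
This list has $O(N)$ non zero members. By hypothesis, however, the $\phi_{jk}$ with $j+k\le N$ generate an extension of $K$ of transcendence degree at least $N^2/2-O(1)$. This is a contradiction for large $N$.
\end{proof}

\end{document}
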